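# Floquet prethermalization of weakly interacting fermions at finite driving frequency

Claude

*Autonomous unpublished manuscript*

**Floquet engineering of interacting gases is limited by heating, and the general theorems that control it require a drive much faster than all local energy scales. Here we remove this requirement for weakly interacting lattice fermions. If the single-particle quasienergies fill an interval of width $W$, and $q$ is the largest integer with $qW<\Omega$, the heating time is at least of order $|U|^{-q}$ in the interaction $U$. This holds for every initial state and in every dimension, uniformly in the system size. The exponent is optimal, even among models with a static on-site Hubbard interaction. For the shaken Hubbard model, $W$ is the renormalized bandwidth, so a prethermal regime exists even below the bare bandwidth. At large $\Omega/W$ the guaranteed lifetime grows as $\exp[(\Omega/W)\ln(W/C|U|)]$.**

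## Introduction

Periodic driving gives cold atoms renormalized tunneling, artificial gauge fields and topological bands, as reviewed by Weitenberg and Simonet [1]. With interactions, the effective Hamiltonian behind these schemes is generally valid only during a prethermal regime. Mori, Kuwahara and Saito [2] and Abanin, De Roeck, Ho and Huveneers [3] proved that this regime is exponentially or nearly exponentially long at high frequency. Their theorems require the driving frequency $\Omega$ to be large compared with a local energy scale that includes the bare tunneling. They give no high power of $U$ at fixed $\Omega$.

Later work allows a large unperturbed Hamiltonian built from commuting local terms [4], and Gallone recently obtained fully exponential lifetimes for perturbed on-site number operators [5]. In these results a dispersive band belongs to the perturbation. For slowly driven fermions, Gulden et al. bounded the golden-rule interband rate by an exponential in the ratio of the gap to the largest of frequency, bandwidth and interaction [6]. A related problem, slow umklapp in low-density states, is treated in [7].

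Kinematics suggests a stronger statement. One atom can take up at most the energy $W$, and $n$ two-body collisions connect at most $n+1$ atoms. Absorbing a drive quantum should therefore take at least $q$ collisions. This counting is known. It appears for two-body Floquet scattering [8,9], for the thresholds of the driven Bose-Hubbard model [10] and for the decay of Floquet edge modes [11]. Those arguments rest on perturbation theory or numerics.

We turn the counting into a bound on the full dynamics and show that the bound is attained. The key step is a norm for many-body operators in which the free evolution costs only the quasienergy bandwidth per atom.

## Effective Hamiltonian and renormalized bandwidth

We set $\hbar=1$ and consider $L$ fermionic modes on a $d$-dimensional lattice, with a bounded number of modes per site. The Hamiltonian

$$\hat H(t)=\sum_{xy}h_{xy}(t)c_x^\dagger c_y+\hat V(t)$$

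is piecewise continuous with period $T=2\pi/\Omega$.

Let $\psi_\xi$ run over all $c_x$ and $c_x^\dagger$. A *kernel of order $n$* defines the operator

$$\hat X=\sum X(\xi_1,\dots,\xi_{2n+2})\,\psi_{\xi_1}\cdots\psi_{\xi_{2n+2}},$$

where each product has $n+1$ creators and $n+1$ annihilators, in any order. The interaction $V$ is a kernel of order one. For $\mu\ge0$ we use the standard norm

$$\|X\|_\mu=\max_{i,\xi}\sum_{\xi_1,\dots,\xi_{2n+2}:\ \xi_i=\xi}|X(\xi_1,\dots,\xi_{2n+2})|\,e^{\mu\,\mathrm{diam}(\xi_1,\dots,\xi_{2n+2})},$$

and the same formula for matrices. Contracting one index of $X$ with one index of $X'$ gives norm at most $\|X\|_\mu\|X'\|_\mu$, because diameters of overlapping sets are subadditive. The symbol $\|\cdot\|$ denotes the operator norm. We omit hats from now on.

Write the single-particle propagator as $u(t)=p(t)e^{-ih_Ft}$, with $p$ periodic. We group the quasienergies into one or several bands, with spectral projectors $\Pi_\alpha$ and centers $\epsilon_\alpha$, and define

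$$s=h_F-\sum_\alpha\epsilon_\alpha\Pi_\alpha,\qquad f(t)=p(t)\sum_\alpha e^{-i\epsilon_\alpha t}\,\Pi_\alpha .$$

Throughout, we work in the frame that moves with $f(t)$. There the Hamiltonian is exactly $H_0+\tilde V(t)$, where $H_0=\sum s_{xy}c_x^\dagger c_y$ and $\tilde V$ is obtained from $V$ by $c\to fc$. We choose $w$, $M$ and $F$ such that

$$\|s^j\|_\mu\le M(w/2)^j\quad(j\ge0),\qquad \|f(t)\|_\mu\le F,\tag{1}$$

and measure the interaction by

$$g=4(MF)^4\sup_t\|V(t)\|_\mu .$$

For short-range tunneling, $w$ can be arbitrarily close to the true bandwidth.

**Lemma.** *Suppose that $\sup_t\|h(t)\|_{\mu_0}$ is bounded uniformly in $L$ for some $\mu_0>0$. Suppose also that the quasienergies lie in finitely many fixed closed intervals, centered at the $\epsilon_\alpha$, of length at most $W<\Omega$ and disjoint modulo $\Omega$. Then for every $w>W$, Eq. (1) holds with $0<\mu\le\mu_0$, $M$ and $F$ independent of $L$.*

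*Proof.* We use the Combes-Thomas argument [12] twice. For $\phi=\mathrm{dist}(\cdot,y)$, any matrix $A$ and $0<\kappa\le\mu'$, the Schur test and convexity give

$$\|e^{\kappa\phi}Ae^{-\kappa\phi}-A\|\le(\kappa/\mu')\|A\|_{\mu'}.$$

First take $A=u(T)$, for which $\|A\|_{\mu_0}\le\exp\int_0^T\|h\|_{\mu_0}dt$. For small $\kappa$, the conjugated resolvent stays bounded on fixed contours around the bands. The entries of the resolvent therefore decay exponentially. The contour integrals $\Pi_\alpha$ and $s$ then have bounded norms $\|\cdot\|_{\mu_1}$ for some $\mu_1>0$. The same follows for $p(t)=u(t)e^{ih_Ft}$ on $[0,T]$, and hence for $f$.

Next take $A=s$, for which $\|s\|\le W/2$. For small $\mu$ we get $\|e^{2\mu\phi}se^{-2\mu\phi}\|\le w/2$. Thus $|(s^j)_{xy}|\le(w/2)^je^{-2\mu\,\mathrm{dist}(x,y)}$, and $M=\max_x\sum_ye^{-\mu\,\mathrm{dist}(x,y)}$ suffices. ∎

Fix an integer $q\ge2$. Processes involving up to $q$ atoms carry the frequencies

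$$\sum_\alpha\nu_\alpha\epsilon_\alpha+l\Omega,\qquad l,\nu_\alpha\in\mathbb Z,\quad\sum_\alpha\nu_\alpha=0,\quad\sum_\alpha|\nu_\alpha|\le2q.\tag{2}$$

Let $\Delta$ be their smallest nonzero modulus. If the whole spectrum is treated as one band, then $\Delta=\Omega$. A bar denotes the time average.

**Theorem 1.** *Assume $qw<\Delta$, and let $\delta$ be the geometric mean of $\Delta-2w,\dots,\Delta-qw$. Put*

$$\rho=\frac{16\pi(q+1)g}{\delta},\qquad\Gamma=g\rho^{q-1},$$

*and assume $\rho\le1$. Then there are a unitary $Y(t)$ and a static Hamiltonian $H_{\rm eff}=H_0+\overline{\tilde V}+\dots$, with at most $q$-body terms, such that*

$$H_0+\tilde V(t)-i\partial_t=Y(H_{\rm eff}-i\partial_t)Y^\dagger+R(t).\tag{3}$$

*Here $R$ is a sum of kernels whose norms add up to at most $\Gamma$. For every initial state and all $t\ge0$:*

*(a) The dressed energy $Q=YH_{\rm eff}Y^\dagger$ obeys $|d\langle Q\rangle/dt|\le L(w+3g)\Gamma$. The energy $E=\langle H_0+\overline{\tilde V}\rangle$ obeys*

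$$|E(t)-E(0)|/L\le\rho\,(g+w/q)+(w+3g)\,\Gamma t .$$

*(b) If the frequencies (2) vanish only for $\nu=0$, the band populations obey*

$$|\langle N_\alpha\rangle_t-\langle N_\alpha\rangle_0|/L\le\|\Pi_\alpha\|_\mu\,(\rho/q+2\Gamma t).$$

*(c) If $\mu>0$, the Heisenberg evolution $O(t)$ of an even local observable obeys*

$$\|O(t)-Y(0)e^{iH_{\rm eff}t}Oe^{-iH_{\rm eff}t}Y(0)^\dagger\|\le C_O\left[\rho/q+\Gamma t(1+vt)^d\right],$$

*where $v=(\|s\|_\mu+6g)/\mu$ and $C_O$ depends only on $O$, $\mu$ and the lattice type.*

By the Lemma, every short-range model with $qW<\Omega$ thus has $\Gamma=O(g^q)$.

The bound is also uniform in the frequency. Take one band with $w<\Omega/2$, and put $q=\lceil\Omega/w\rceil-1$ and $\eta=\Omega/w-q\in(0,1]$. Then $\delta^{q-1}\ge\eta\,(q-2)!\,w^{q-1}$. Since $(q+1)^{q-1}\le4^{q-1}(q-2)!$, we obtain

$$\Gamma\le\frac g\eta\left(\frac{64\pi g}{w}\right)^{\lceil\Omega/w\rceil-2}.\tag{4}$$

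At weak interaction, the exponent exceeds that of Refs. [2,3] by a factor of order $\ln(w/g)$, and the quasienergy bandwidth replaces the bare tunneling. Equation (1) remains true when $w$ is increased. Taking $w$ to be a large multiple of $g$ therefore also covers nearly flat bands, with a lifetime exponential in $\Omega/g$.

## Shaken lattices and topological bands

As a first example, consider the Hubbard model on a periodic hypercubic lattice. Shaking with any waveform gives

$$h(k,t)=-2J\sum_{i=1}^d\cos\big(k_i-A_i(t)\big).$$

These matrices commute at different times, so $h_F$ is their exact average. Its tunneling elements are $J_i^{\rm eff}=J\,\overline{e^{-iA_i}}$, which includes Peierls phases. For $\mu=0$ we may take $M=1$ and $w=W=4\sum_i|J_i^{\rm eff}|$.

The function $e^{-iA_i}-\overline{e^{-iA_i}}$ has mean zero and mean modulus at most one. Its integral from $0$ to $t$ is therefore at most $T/2$ in modulus. This gives $F=e^{2\pi dJ/\Omega}$ and

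$$g=4|U|\,e^{8\pi dJ/\Omega},$$

independently of the shaking amplitude.

For sinusoidal shaking of strength $K_0$ along each axis, $W=4dJ|\mathcal J_0(K_0)|$. On the square lattice with $K_0=2$, this is $W\approx1.79J$. The frequency $\Omega=6J$ lies below the bare bandwidth $8J$, yet $q=3$. As $U\to0$, the heating time is then at least of order $|U|^{-3}$, parametrically longer than the expected collision time $U^{-2}$.

The Lemma needs neither translation invariance nor localized Wannier functions, so it also applies to disordered systems and Chern bands. Part (b) then protects the population of a dispersive Floquet Chern band.

The bulk of anomalous Floquet insulators is covered as well. At the ideal point of the stepwise drive of Ref. [13], one has $u(T)=1$ on a torus. A perturbation $\delta h$ gives $W\le2\sup_t\|\delta h(t)\|$, so $q$ is large although $\Omega$ is comparable to $J$.

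## Construction of the effective Hamiltonian

We now prove Theorem 1, starting with three estimates.

**A norm adapted to the bandwidth.** The commutator with $H_0$ acts on a kernel as a sum over its indices, by $s$ on a creation index and by $-s^{\mathsf T}$ on an annihilation index. Let $a_i$ be $2/w$ times this action on the $i$-th index. For a kernel of order $n\ge1$, define

$$[\![X]\!]=(2n+2)\,\sup_t\ \sup_{j_1,\dots,j_{2n+2}\ge0}\big\|a_1^{j_1}\cdots a_{2n+2}^{j_{2n+2}}X(t)\big\|_\mu .$$

For a sum of kernels of different orders we add the norms. Each $a_i$ is a contraction in this norm. Together with Eq. (1), this gives

$$[\![\tilde V]\!]\le g,\qquad[\![\,[H_0,X]\,]\!]\le(n+1)w\,[\![X]\!],\qquad\|X\|\le\frac{L\,[\![X]\!]}{n+1}.\tag{5}$$

The constant $M$ enters only once per interaction vertex, however often $H_0$ acts.

**Commutators.** For even $P$,

$$[\psi_1\cdots\psi_P,\psi]=\sum_i(-1)^{P-i}\{\psi_i,\psi\}\,\psi_1\cdots\psi_{i-1}\psi_{i+1}\cdots\psi_P .$$

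By the Leibniz rule, the commutator of kernels of orders $j$ and $k$ is a sum of $(2j+2)(2k+2)$ single contractions, each of order $j+k$. We never normal order, so no further terms arise. The $a_i$ on the free indices commute with the contraction, and hence

$$[\![\,[X,X']\,]\!]\le2(j+k+1)\,[\![X]\!]\,[\![X']\!].\tag{6}$$

By Eq. (5), this also holds for $X=H_0$ if we assign it order zero and $[\![H_0]\!]=w/2$. It holds for $N_\alpha$ with $[\![N_\alpha]\!]=\|\Pi_\alpha\|_\mu$, because $\Pi_\alpha$ commutes with $s$.

**Removing the time dependence.** Projecting each index onto a band splits a kernel into components that change the band populations by $\nu_\alpha$. In $\tilde V$, such a component is $e^{it\sum\nu_\alpha\epsilon_\alpha}$ times a periodic function. This form is preserved by commutators, by averaging and by the zero-mean antiderivative $I$. For a kernel $\Psi$ of this form with order $n\le q-1$, the difference $\overline\Psi-\Psi$ thus has no frequency in $(-\Delta,\Delta)$.

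The Bohr-Favard inequality [14] states that a bounded real function $\varphi$ with this spectral gap satisfies

$$\sup|I^k\varphi|\le\frac\pi2\,\Delta^{-k}\sup|\varphi|\qquad(k\ge1).$$

It extends to vector-valued functions by applying real linear functionals. By Eq. (5), the series

$$B=\sum_{k\ge0}\big(-i[H_0,\cdot\,]\big)^kI^{k+1}(\overline\Psi-\Psi)\tag{7}$$

converges and satisfies

$$\dot B+i[H_0,B]=\overline\Psi-\Psi,\qquad[\![B]\!]\le\frac{\pi[\![\Psi]\!]}{\delta_n},\qquad\delta_n=\Delta-(n+1)w.\tag{8}$$

The operator $B$ is Hermitian if $\Psi$ is.

**The recursion.** We use a Lie transform of the type introduced in celestial mechanics [15]. Let $K_0=H_0-i\partial_t$, and define

$$\partial_\lambda Y_\lambda=i\sum_{n=1}^{q-1}\lambda^{n-1}B_nY_\lambda,\quad Y_0=1,\qquad Z_\lambda=K_0+\sum_{n=1}^{q-1}\frac{\lambda^n}{n}G_n .$$

Set $B_n=G_n=0$ outside $1\le n\le q-1$, and write $\mathcal L_n=i[B_n,\cdot\,]$. Then $Y_\lambda XY_\lambda^\dagger=\sum_k\lambda^k\mathcal T_kX$, where

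$$\mathcal T_0=1,\qquad k\mathcal T_k=\sum_{i=1}^k\mathcal L_i\mathcal T_{k-i}.$$

Define $R_n$ by $K_0+\lambda\tilde V-Y_\lambda Z_\lambda Y_\lambda^\dagger=\sum_{n\ge1}\lambda^nR_n$. For finite $L$ these series converge for all $\lambda$. Applying $\lambda\partial_\lambda$ and comparing coefficients gives

$$nR_n=\sum_{i=1}^{n-1}\mathcal L_iR_{n-i}+\Psi_n-G_n+\dot B_n+i[H_0,B_n],\tag{9}$$

where

$$\Psi_1=\tilde V,\qquad\Psi_n=-\mathcal L_{n-1}\tilde V-\sum_{j=1}^{n-1}\mathcal T_{n-j}G_j\quad(n\ge2).\tag{10}$$

Each $\Psi_n$ has order $n$ and depends only on earlier steps. For $n<q$ we set $G_n=\overline{\Psi_n}$ and take $B_n$ from Eq. (7). Then $R_n=0$ for $n<q$. At $\lambda=1$ we obtain Eq. (3), with $H_{\rm eff}=H_0+\sum_nG_n/n$.

**Bounds uniform in the system size.** Define the weights

$$\theta_n=\prod_{k=1}^n\frac{16\pi(q+1)g}{\delta_k}\quad(0\le n\le q-1),\qquad\theta_n=\rho^n\quad(n\ge q).$$

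The $\delta_k$ decrease with $k$, so $\theta_n\le\rho^n$ and $\theta_j\theta_k\le\theta_{j+k}$. Define also $y_1=z_0=1$ and

$$z_k=\frac18\sum_{i=1}^ky_iz_{k-i},\qquad y_n=\frac{y_{n-1}}8+\sum_{j=1}^{n-1}z_{n-j}y_j .$$

If $\sum_{i<n}y_i\le2$, then $\sum_{1\le k<n}z_k\le1/3$, and so $\sum_{i\le n}y_i\le1+\frac14+\frac23<2$. By induction, $\sum_ny_n\le2$ and $\sum_{k\ge1}z_k\le1/3$.

We claim that, for $n,k\ge1$ and $X$ of order $j\le q-1$,

$$[\![\Psi_n]\!]\le g\,\theta_{n-1}y_n,\qquad[\![B_n]\!]\le\frac{\theta_ny_n}{16(q+1)},\qquad[\![\mathcal T_kX]\!]\le\frac{j+2}{q+1}\,\theta_kz_k[\![X]\!].\tag{11}$$

The first bound holds for $n=1$, and the induction proceeds in three steps.

1. The bound on $\Psi_n$ gives the bound on $B_n$ by Eq. (8).
2. The bounds on $B_1,\dots,B_k$ give the bound on $\mathcal T_k$ by Eq. (6), since $(k+j+1)/k\le j+2\le q+1$.
3. In Eq. (10), the first term occurs only for $n\le q$, where it is at most $2(n+1)g[\![B_{n-1}]\!]\le g\theta_{n-1}y_{n-1}/8$. Since $[\![G_j]\!]\le[\![\Psi_j]\!]$, the second term is at most $g\theta_{n-1}\sum_jz_{n-j}y_j$. This gives the bound on $\Psi_n$.

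Finally put $r_n=[\![R_n]\!]/(g\rho^{n-1})$. For $n\ge q\ge2$, Eqs. (6), (9) and (11) give

$$r_n\le\frac1{16}\sum_iy_ir_{n-i}+\frac{y_n}2 .$$

Every partial sum $S$ of the $r_n$ therefore obeys $S\le S/8+1/2$. Hence

$$[\![R]\!]\le\tfrac47\,\Gamma.\tag{12}$$

## Conserved quantities and local dynamics

**Energy and band populations.** By Eq. (3), $d\langle Q\rangle/dt=\langle i[R,Q]\rangle$. Equations (5) and (6) give $\|[R,Q]\|\le2L[\![R]\!][\![Q]\!]$, and Eq. (11) gives $[\![Q]\!]\le\frac43(w/2+3g/2)$. With Eq. (12), this proves the first statement of (a).

To compare $Q$ with the undressed energy, we apply Eqs. (5) and (11) to $H_0$, to $G_1=\overline{\tilde V}$ and to the remaining $G_n/n$. In this order, the contributions are

$$\frac1L\big\|Q-H_0-\overline{\tilde V}\big\|\le\frac{\rho w}{6(q+1)}+\frac{\rho g}9+\frac{2\rho g}9 .$$

Using this at times $0$ and $t$ completes (a).

Under the hypothesis of (b), each $G_n$ contains only components with $\nu=0$, so $[N_\alpha,H_{\rm eff}]=0$. The same argument applies to $YN_\alpha Y^\dagger$. Its adapted norm is at most $\frac43\|\Pi_\alpha\|_\mu$, and it differs from $N_\alpha$ by at most $L\rho\|\Pi_\alpha\|_\mu/[3(q+1)]$ in operator norm. This proves (b).

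**Local observables.** Part (c) uses a Lieb-Robinson argument [16], as in Ref. [3]. Put $C_\xi(O)=\|[\psi_\xi,O]\|$ and $\mathcal D(O)=\sum_\xi C_\xi(O)$. The Leibniz rule gives

$$\|[X,O]\|\le[\![X]\!]\,\mathcal D(O).$$

Let $O$ evolve under a Hermitian kernel $X$ of order $n$. Moving the evolution onto $\psi_\xi$ and expanding $[X,\psi_\xi]$ shows that $C_\xi$ grows at a rate of at most $\sum_{\xi'}A_{\xi\xi'}C_{\xi'}$. Here $A_{\xi\xi'}$ sums $|X|$ over all terms with one index conjugate to $\xi$ and another equal to $\xi'$. Hence $\|A\|_\mu\le(2n+1)[\![X]\!]$, while $H_0$ contributes $\|s\|_\mu$.

For $H_{\rm eff}$ these contributions add up to at most $\mu v$. For $O_\tau=e^{iH_{\rm eff}\tau}Oe^{-iH_{\rm eff}\tau}$, Gronwall's inequality yields

$$C_\xi(O_\tau)\le2\|O\|\min\big\{1,\ e^{\mu[v\tau-\mathrm{dist}(\xi,\,\mathrm{supp}\,O)]}\big\},$$

and thus $\mathcal D(O_\tau)\le C_O(1+v\tau)^d$. For the flow in $\lambda$, the same argument and Eq. (11) give, for any $O'$,

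$$\mathcal D(Y_\lambda O'Y_\lambda^\dagger)\le2\mathcal D(O'),\qquad\|YO'Y^\dagger-O'\|\le\frac{\rho\,\mathcal D(O')}{4(q+1)}.$$

Now consider $X_{t'}=Y(t')O_{t-t'}Y(t')^\dagger$. By Eq. (3), its Heisenberg derivative in $t'$ is $i[R,X_{t'}]$, whose norm is at most $2\Gamma\mathcal D(O_{t-t'})$. Integrating over $0\le t'\le t$ and replacing $Y(t)OY(t)^\dagger$ by $O$ proves (c). ∎

## Resonant heating and optimality

The first process that kinematics allows can heat the system as fast as Theorem 1 permits.

**Theorem 2.** *Fix $\Omega$ and $q\ge2$. There are finite-range models with interaction strength $\lambda\to0$ and quasienergy width $\omega=\Omega/(q+1)+O(\lambda)$ in which a product state gains the energy $\omega/2-o(1)$ per mode within a time $t_*$ of order $\lambda^{-q}$. The models can be chosen to have either of the following properties:*

*(a) $g\le16\lambda$ at $\mu=0$, and $t_*\le\dfrac{\pi}{2\omega}\left(\dfrac{e\omega}{\lambda}\right)^q$.*

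*(b) The interaction is the static Hubbard term $\lambda\sum_jn_{j\uparrow}n_{j\downarrow}$, and only the single-particle Hamiltonian is driven.*

Thus the exponent $q$ cannot be improved for $\Omega/(q+1)<W<\Omega/q$. By (a), the base $64\pi g/w$ in Eq. (4) is also optimal up to a numerical factor independent of $q$.

*Proof.* We use decoupled copies of a cluster of $m=q+1$ sites, filled with $m$ spin-1/2 atoms. Up to a constant, the cluster Hamiltonian is $\omega N+\lambda V_1(t)$, where $N=\sum_jn_{j\uparrow}$. The states $|0\rangle$ and $|m\rangle$ with $N=0$ and $N=m$ are unique. For $\omega$ near $\Omega/m$, our construction applies with $w=\omega$ and $M=F=1$, and terms of order $n$ carry the factor $\lambda^n$.

*Reduction to a Rabi oscillation.* In the frame $Y$, the Hamiltonian is $H_{\rm eff}+\lambda^qR_q(t)+O(\lambda^{q+1})$. Define, at $\omega=\Omega/m$,

$$\gamma=\overline{e^{i\Omega t}\langle m|R_q(t)|0\rangle},$$

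and suppose that $\gamma\ne0$.

The extreme eigenvalues of $H'=H_{\rm eff}+\lambda^q\overline{R_q}$ are simple. Their difference is $m\omega+O(\lambda)$ and is continuous in $\omega$. We can therefore choose $\omega=\Omega/m+O(\lambda)$ so that it equals $\Omega$. All other eigenvalues lie between these two, at least $\omega/2$ away from both.

Pass to the interaction picture of $H'$. Acting on the two extreme eigenvectors, $\lambda^q(R_q-\overline{R_q})$ has a purely off-diagonal mean of modulus $\lambda^q(|\gamma|+o(1))$. The rest of its action on them has an antiderivative of size $O(\lambda^q)$. One integration by parts in Duhamel's formula bounds the error of keeping only the mean by $O(\lambda^q+\lambda^{q+1}t)$. Since $Y=1+O(\lambda)$, the state $|0\rangle$ evolves into $|m\rangle$, up to a phase and an error $o(1)$, at

$$t_*=\frac{\pi}{2|\gamma|\lambda^q}.$$

The energy gain is $m\omega-o(1)$ for $2m$ modes. It remains to find interactions with $\gamma\neq0$.

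*Part (a).* With $\sigma_j^+=c_{j\uparrow}^\dagger c_{j\downarrow}$ and $S^+=\sum_j\sigma_j^+$, take $V_1=V_++V_+^\dagger$, where

$$V_+=\frac1m\sum_{i\ne j}\big(\sigma_i^+n_{j\uparrow}+e^{-i\Omega t}\sigma_i^+\sigma_j^+\big)=\frac1m\big(S^+N+e^{-i\Omega t}(S^+)^2\big).$$

Then $\|V_1\|_0\le4$, so $g\le16\lambda$.

Assign the charge $N-l$ to a periodic state proportional to $e^{-il\Omega t}$. On such a state, $K_0$ has the eigenvalue $N\omega-l\Omega$. The operator $V_+$ raises the charge by one, so every term of order $n$ in the recursion changes it by at most $n$.

Let $\varphi=|0\rangle+O(\lambda)$ be the lowest eigenvector of $H_{\rm eff}$, with eigenvalue $\mathcal E=O(\lambda)$. The state $\Phi=Y\varphi$ satisfies $(K_0+\lambda V_1-\mathcal E)\Phi=R\Phi$. Its coefficient of $\lambda^n$ has charge at most $n$. Let $\Phi_n$ be the part of this coefficient with charge exactly $n$. Then

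$$K_0\Phi_n=-V_+\Phi_{n-1}\qquad(0<n<q).$$

At $\omega=\Omega/m$, the null space of $K_0$ is spanned by $|0\rangle$ and $e^{-i\Omega t}|m\rangle$, which have charges $0$ and $q$. These equations therefore determine $\Phi_n$. The equation at order $q$ shows that $\gamma$ is the component of $V_+\Phi_{q-1}$ along $e^{-i\Omega t}|m\rangle$.

Since $S^+N|0\rangle=0$, the first step must absorb the drive quantum. The only contributing path is then $N=0\to2\to3\to\dots\to m$. Along it, the factors $S^+$ give $m!$, the factors $N$ give $(m-1)!$, and the denominators give $(m-2)!\,\omega^{q-1}$. Using $m!\ge m^me^{-q}$, we find

$$\gamma=\frac{q\;m!}{m^q\,\omega^{q-1}}\ge qm\,e^{-q}\omega^{1-q}.$$

This proves (a).

*Part (b).* Let $D=\sum_jn_{j\uparrow}n_{j\downarrow}$. Two-body operators correspond to operators on $\Lambda^2\mathbb C^{2m}$. Those of the form $b\otimes1+1\otimes b$ act as one-body operators at fixed atom number. The quotient by them is the irreducible representation of $U(2m)$ with highest weight $(1,1,0,\dots,0,-1,-1)$.

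The class of $D$ in this quotient is nonzero. Otherwise the four diagonal entries of $b$ on two sites would sum to both $2$ and $0$. The orbit of this class therefore spans the Hermitian part of the quotient and has Haar average zero. It follows that zero is an interior point of the convex hull of finitely many rotated copies $D_i$. For a small $\varepsilon>0$ we can thus write, on the $m$-atom sector,

$$\varepsilon V_1(t)=\sum_i\beta_i(t)D_i+A(t),$$

with continuous periodic probability weights $\beta_i$ and a one-body operator $A(t)$. The latter is also a kernel of order one, because $c_x^\dagger c_y=c_x^\dagger c_yc_y^\dagger c_y$.

We now use the rapid-switching argument of control theory. Choose smooth periodic single-particle rotations $f_r(t)$ that switch ever faster among the $D_i$, with time fractions $\beta_i(t)$. Let $V^{(r)}(t)$ be the rotated $D$ plus $A(t)$. Its kernel is uniformly bounded, and on the sector it converges weakly in time to $\varepsilon V_1$ as $r\to\infty$.

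The antiderivative $I$ turns bounded weak convergence into uniform convergence, and the series (7) converges uniformly in $r$. By induction in Eq. (10), the $G_n$ and $B_n$ converge uniformly on the sector, and the $\Psi_n$ converge weakly. Since $R_q=\Psi_q/q$, we get $\gamma^{(r)}\to\varepsilon^q\gamma\ne0$.

Fix $r$ with $\gamma^{(r)}\neq0$. Undoing the rotation $f_r$ turns $\omega N+\lambda V^{(r)}$ into $\lambda D$ plus a periodic single-particle Hamiltonian, which may include spin flips. This Hamiltonian is bounded as $\lambda\to0$. The term $\lambda A$ changes its quasienergies and micromotion only by $O(\lambda)$, which proves (b). ∎

## Outlook

For weakly interacting lattice fermions, the worst-case heating time is set by the number of quasienergy bandwidths that fit into one drive quantum. Narrowing the band by strong driving therefore raises the power of $U$ in the same way as increasing the frequency. This may be useful in optical lattices, where higher Bloch bands limit the available frequencies.

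The results have three limitations. First, they concern tight-binding fermions, and the operator bound in Eq. (5) fails for bosons. Second, the constants are too large for quantitative estimates of present experiments. Third, optimality refers to the class of models. For an individual model with a dispersive band, the golden rule suggests the longer time $|U|^{-2q}$, which we have not proved.
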